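# Short proofs of the Caliceti–Graffi–Sjöstrand criteria for real and complex eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caliceti, Graffi and Sjöstrand gave conditions under which a double real eigenvalue of a $J$-symmetric (for instance $PT$-symmetric) operator stays real, or splits into a complex conjugate pair, under a small perturbation. We prove their theorem with one algebraic identity, one application of the contraction principle, and $2\times2$ linear algebra. We also derive their second theorem, on the reality of the whole spectrum, from a single norm inequality. Neither proof uses complex analysis or any theorem on the perturbation of spectra.

## 1. The theorems

We use the setting of [CGS]. Let $\mathcal H$ be a complex Hilbert space, with scalar product $(\cdot|\cdot)$ linear in the first argument. Let $H_0$ be a closed operator with dense domain $\mathcal D$, not necessarily self-adjoint. Let $H_1$ be an operator, possibly unbounded, whose domain contains $\mathcal D$. For real $\epsilon$, put $H_\epsilon=H_0+\epsilon H_1$ on $\mathcal D$.

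Let $J$ be a unitary involution preserving $\mathcal D$, with $JH_0=H_0^*J$ and $JH_1=H_1^*J$. The nondegenerate Hermitian form $[u,v]=(Ju|v)$ then satisfies
$$
[H_0u,v]=[u,H_0v],\qquad [H_1u,v]=[u,H_1v]\qquad(u,v\in\mathcal D).\tag{1}
$$

For the main theorem, let $\lambda_0$ be a real isolated eigenvalue of $H_0$ whose algebraic and geometric multiplicities are both $2$. Written out (see [K, III.6.4–6.5]), this hypothesis says:

> $\mathcal H$ is the direct sum of the two-dimensional space $E=\ker(H_0-\lambda_0)$ and a closed subspace $F$, and $H_0-\lambda_0:\mathcal D\cap F\to F$ is bijective with bounded inverse.

By (1), $[f,x]=0$ for all $f\in F$ and $x\in E$. Hence the form is nondegenerate on $E$. Choose a basis $e_1,e_2$ of $E$ with $[e_j,e_k]=\tau_j\delta_{jk}$, where $\tau_j=\pm1$. The dual basis is $e_j^*=\tau_jJe_j$. Put
$$
h_{jk}=(H_1e_k|e_j^*)=\tau_j[H_1e_k,e_j].\tag{2}
$$

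**Theorem 1** ([CGS, Theorem 1.1]). *The numbers $h_{11},h_{22}$ are real, and there is $\epsilon^*>0$ such that the following hold for $0<|\epsilon|<\epsilon^*$.*

*(i) If $\tau_1\tau_2=-1$ and $4|h_{12}|^2>(h_{11}-h_{22})^2$, then $H_\epsilon$ has a pair of non-real, complex conjugate eigenvalues*
$$
\lambda_0+\frac\epsilon2\Big(h_{11}+h_{22}\pm i\sqrt{4|h_{12}|^2-(h_{11}-h_{22})^2}\Big)+O(\epsilon^2).
$$

*(ii) If $\tau_1\tau_2=1$, then $H_\epsilon$ has two real eigenvalues $\lambda_0+O(\epsilon)$, possibly equal, with linearly independent eigenvectors.*

The matrix (2) is the one used in the original proof [CGS, (2.2)]. The statement in the arXiv version omits the stars on the $e_j^*$. This makes no difference when $Je_j=\tau_je_j$, as in the applications there. In general the stars are necessary; see Section 5.2.

**Theorem 2** ([CGS, Theorem 1.2], with the endpoint included). *Let $H_0$ be self-adjoint with discrete spectrum consisting of simple eigenvalues $\lambda_0<\lambda_1<\cdots$, and let $\delta=\frac12\inf_j(\lambda_{j+1}-\lambda_j)>0$. If $H_1$ is bounded and $|\epsilon|\,\|H_1\|\le\delta$, then $\sigma(H_\epsilon)\subset\mathbb R$.*

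## 2. Earlier proofs and what is new

**Theorem 1.** The proof in [CGS] inverts a Grushin problem by four operator series and transfers the symmetry to the inverse. It then locates the zeros of the determinant of a matrix that depends nonlinearly on the spectral parameter.

The shortest other route I know combines two general theories. Kato's reduction process [K, II.2.3 and VII.1.3] gives the first-order splitting needed for (i). The stability of eigenvalues of definite type gives (ii); this principle goes back to Krein and was applied to $PT$ symmetry by Langer and Tretter [LT]. Written out, this route requires:

- bounds on the resolvent of $H_\epsilon$ along a contour;
- the perturbed Riesz projection and the constancy of its rank;
- an identification of its range with $E$;
- a first-order expansion of the reduced operator.

In Section 3 these four steps are replaced by the identity (5) and one contraction. Its fixed point gives the invariant plane, the reduced matrix and the first-order term together. The resolvent of $H_\epsilon$ never appears. The only theorems of analysis used are the closed graph theorem and the contraction principle.

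The ingredients have a history. The fixed-point equation is a rescaled form of Bloch's wave-operator equation [B]. Stewart [S] constructed invariant subspaces by solving such equations iteratively, and [AMS] uses Riccati equations for bounded off-diagonal $J$-self-adjoint perturbations. The Gram matrix in Step 2 is the indefinite analogue of a device of des Cloizeaux [dC]. The contribution here is to combine these into a short, complete proof for non-self-adjoint $H_0$ and unbounded $H_1$.

**Theorem 2.** The proof in [CGS] counts eigenvalues with Riesz projections. Extensions allowing multiple eigenvalues of definite type are in [LT] and [CGS2]; see also [AMS]. Section 4 avoids counting altogether by proving the sharp inequality (7).

For perturbations that anticommute with $J$, (7) already follows from an enclosure of Behrndt, Philipp and Trunk [BPT, Theorem 3.5], refined in [GLMPT]. I have not seen (7) stated for general perturbations. Its proof rests on the classical fact that an eigenvector $u$ with non-real eigenvalue satisfies $[u,u]=0$.

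## 3. Proof of Theorem 1

Subtracting $\lambda_0$ from $H_0$, assume $\lambda_0=0$. Let $P$ be the projection onto $E$ along $F$. Let $S$ be $0$ on $E$ and the inverse of $H_0$ on $F$. Both are bounded, $S$ maps into $\mathcal D$, and
$$
H_0S=1-P,\qquad Pu=\sum_j\tau_j[u,e_j]\,e_j.\tag{3}
$$

The operator $H_1S$ is bounded by the closed graph theorem. Indeed, if $u_n\to0$ and $H_1Su_n\to w$, then $[w,v]=\lim\,[Su_n,H_1v]=0$ for all $v\in\mathcal D$, so $w=0$.

**Step 1: an invariant plane.** We look for linear maps $U:E\to\mathcal D$ and $M:E\to E$ with
$$
H_\epsilon U=\epsilon\,UM.\tag{4}
$$
We take both from a single unknown linear map $Y:E\to\mathcal H$, by setting
$$
Ux=x-\epsilon SYx,\qquad M=PY.
$$
Write $Y_0=H_1|_E$ and $Q(Y)=SYPY-H_1SY$. Then
$$
H_0U=\epsilon(PY-Y),\qquad H_1U=Y_0-\epsilon H_1SY,\qquad UM=PY-\epsilon SYPY,
$$
and therefore
$$
H_\epsilon U-\epsilon\,UM=\epsilon\,\big(Y_0+\epsilon Q(Y)-Y\big).\tag{5}
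$$

We have $Q(0)=0$, and on the ball $\|Y\|\le2\|Y_0\|$ the quadratic map $Q$ is Lipschitz with constant $L=\|H_1S\|+4\|S\|\|P\|\|Y_0\|$. If $|\epsilon|L\le\frac12$, then $Y\mapsto Y_0+\epsilon Q(Y)$ is a contraction of this ball into itself. Its fixed point satisfies $Y=Y_0+O(\epsilon)$ and, by (5), gives (4).

**Step 2: a $2\times2$ matrix.** Regard $M$ as a matrix in the basis $e_1,e_2$, and let $G$ be the Hermitian matrix with entries $G_{jk}=[Ue_k,Ue_j]$. By (2) and (3), the matrix of $PY_0$ is $h=(h_{jk})$. Thus
$$
M=h+O(\epsilon),\qquad G=\operatorname{diag}(\tau_1,\tau_2)+O(\epsilon).
$$
Take $\epsilon\ne0$ small. Then $G$ is invertible, so $U$ is injective. By (4), $U$ sends an eigenvector of $M$ with eigenvalue $\mu$ to an eigenvector of $H_\epsilon$ with eigenvalue $\epsilon\mu$.

By (1) and (4), $[UMx,Uy]=[Ux,UMy]$ for all $x,y\in E$. In matrix form,
$$
GM=M^*G.\tag{6}
$$
By (1) and (2), $h_{11}$ and $h_{22}$ are real and $h_{21}=\tau_1\tau_2\overline{h_{12}}$.

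*Case (i).* By (6), $M$ is similar to $M^*$, so its characteristic polynomial has real coefficients. Its discriminant is
$$
(h_{11}-h_{22})^2-4|h_{12}|^2+O(\epsilon),
$$
which is negative for small $\epsilon$. The roots are therefore non-real and conjugate. The quadratic formula gives the stated expansion.

*Case (ii).* For small $\epsilon$, the matrix $\tau_1G=I+O(\epsilon)$ is positive definite. By (6), $M$ is self-adjoint for the scalar product that $\tau_1G$ defines. So $M$ has a basis of eigenvectors with real eigenvalues, and these eigenvalues are $O(1)$. ∎

## 4. Proof of Theorem 2

Let $H_0$ be self-adjoint, so that it commutes with $J$. Let $V=\epsilon H_1$ be bounded and put $H=H_0+V$. Then $H$ is closed and $H^*=JHJ$.

If $J=\pm1$, then $H$ is self-adjoint and there is nothing to prove. Otherwise, let $\sigma_\pm$ be the spectra of the restrictions of $H_0$ to the mutually orthogonal subspaces $\mathcal H_\pm=\ker(J\mp1)$. The next statement needs no assumption on these spectra.

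**Proposition 3.** *Every non-real $z\in\sigma(H)$ satisfies*
$$
\operatorname{dist}(z,\sigma_+)^2+\operatorname{dist}(z,\sigma_-)^2\le2\|V\|^2.\tag{7}
$$

*Proof.* We may assume that there are unit vectors $u_n\in\mathcal D$ with $(H-z)u_n\to0$. If there are none, the range of $H-z$ is closed and proper. Then $\bar z$ is an eigenvalue of $H^*=JHJ$, hence of $H$, and we replace $z$ by $\bar z$, which does not change (7).

Write $u_n=u_n^++u_n^-$ with $u_n^\pm\in\mathcal H_\pm$. Since $[Hu_n,u_n]$ is real and $z$ is not, taking imaginary parts in $[(H-z)u_n,u_n]\to0$ gives
$$
\|u_n^+\|^2-\|u_n^-\|^2=[u_n,u_n]\to0.
$$
Thus $\|u_n^\pm\|^2\to\frac12$. Now let $n\to\infty$ in
$$
\sum_\pm\operatorname{dist}(z,\sigma_\pm)^2\,\|u_n^\pm\|^2\le\|(H_0-z)u_n\|^2\le\big(\|V\|+o(1)\big)^2.\qquad∎
$$

*Proof of Theorem 2.* The eigenvalues of $H_0$ are simple, so $\sigma_+$ and $\sigma_-$ are disjoint. Hence $|s-t|\ge2\delta$ for $s\in\sigma_+$ and $t\in\sigma_-$, and so
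$$
|z-s|^2+|z-t|^2\ge2(\operatorname{Im}z)^2+\tfrac12(s-t)^2\ge2(\operatorname{Im}z)^2+2\delta^2.
$$
By (7), a non-real spectral point forces $\|V\|>\delta$. ∎

The same argument shows, for any self-adjoint $H_0$ commuting with $J$, that $\sigma(H)$ is real whenever $\|V\|\le\frac12\operatorname{dist}(\sigma_+,\sigma_-)$.

**Sharpness.** On $\mathbb C^2$, take real $a$ and $b>\delta>0$, and put
$$
J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad H_0=\delta J,\qquad V=\begin{pmatrix}a&b\\-b&a\end{pmatrix}.
$$
Then $z=a+i\sqrt{b^2-\delta^2}$ is an eigenvalue of $H$. We have $\|V\|^2=a^2+b^2$ and $|z\mp\delta|^2=\|V\|^2\mp2a\delta$, so equality holds in (7). Taking $a=0$ shows that the constant in Theorem 2 cannot be improved.

## 5. Complements to Theorem 1

Nothing in this section is needed for the proofs above.

### 5.1. There is no other spectrum near $\lambda_0$

Keep the notation of Section 3, with $\lambda_0=0$, and fix $r>0$ with $r\|S\|\le\frac12$.

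**Proposition 4.** *For small $\epsilon$, the spectrum of $H_\epsilon$ in $|z|\le r$ consists exactly of the two eigenvalues of $\epsilon M$, counted with algebraic multiplicity.*

*Proof.* Since $PUx=x$ and $S:F\to\mathcal D\cap F$ is bijective, each $u\in\mathcal D$ has a unique expression $u=Ux+Sf$ with $x\in E$ and $f\in F$. Put
$$
T=1-\epsilon SYP+(\epsilon H_1-z)S.
$$
Then $T|_E=U$, and (3) and (4) give
$$
(H_\epsilon-z)(Ux+Sf)=T\big((\epsilon M-z)x+f\big).
$$
For small $\epsilon$ and all $|z|\le r$ we have $\|T-1\|<1$, so $T$ is invertible. Hence $H_\epsilon-z$ has a bounded inverse exactly when $\epsilon M-z$ does.

The same identity shows that $(H_\epsilon-z)u\in UE=TE$ forces $f=0$, that is, $u\in UE$. By induction, all generalized eigenvectors for $z$ lie in $UE$. On this plane $H_\epsilon$ is similar to $\epsilon M$. ∎

### 5.2. Why the dual basis is needed in (2)

Take $\mathcal H=\mathbb C^2$, $J=\operatorname{diag}(1,-1)$, $H_0=0$, and
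$$
e_1=\tfrac14(5,3),\qquad e_2=\tfrac14(3,5).
$$
This basis is admissible, with $\tau_1=1$ and $\tau_2=-1$.

For $H_1=I$, the unstarred entries are $(H_1e_1|e_1)=(H_1e_2|e_2)=17/8$ and $(H_1e_1|e_2)=15/8$. They satisfy the inequality in (i), although $H_\epsilon=\epsilon I$ has real spectrum. For $H_1=\left(\begin{smallmatrix}0&i\\i&0\end{smallmatrix}\right)$, the unstarred entry $(H_1e_1|e_1)=15i/8$ is not real.

So the general theorem must be read with the entries (2), as in its original proof. When $Je_j=\tau_je_j$ we have $e_j^*=e_j$, and Theorem 1 gives the statement as printed, with the necessary exclusion of $\epsilon=0$ in (i). Such a basis exists whenever $H_0$ is self-adjoint.

## References

[AMS] S. Albeverio, A. K. Motovilov, A. A. Shkalikov, *Bounds on variation of spectral subspaces under J-self-adjoint perturbations*, Integral Equations Operator Theory 64 (2009), 455–486. arXiv:0808.2783.

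[B] C. Bloch, *Sur la théorie des perturbations des états liés*, Nuclear Phys. 6 (1958), 329–347.

[BPT] J. Behrndt, F. Philipp, C. Trunk, *Bounds on the non-real spectrum of differential operators with indefinite weights*, Math. Ann. 357 (2013), 185–213.

[CGS] E. Caliceti, S. Graffi, J. Sjöstrand, *Spectra of PT-symmetric operators and perturbation theory*, J. Phys. A 38 (2005), 185–193. arXiv:math-ph/0407052.

[CGS2] E. Caliceti, S. Graffi, J. Sjöstrand, *PT symmetric non-selfadjoint operators, diagonalizable and non-diagonalizable, with real discrete spectrum* (2007). arXiv:0705.4218.

[dC] J. des Cloizeaux, *Extension d'une formule de Lagrange à des problèmes de valeurs propres*, Nuclear Phys. 20 (1960), 321–346.

[GLMPT] J. Giribet, M. Langer, F. Martínez Pería, F. Philipp, C. Trunk, *Spectral enclosures for a class of block operator matrices*, J. Funct. Anal. 278 (2020). arXiv:1903.01519.

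[K] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.

[LT] H. Langer, C. Tretter, *A Krein space approach to PT-symmetry*, Czech. J. Phys. 54 (2004), 1113–1120; corrigendum, 56 (2006), 1063–1064.

[S] G. W. Stewart, *Error bounds for approximate invariant subspaces of closed linear operators*, SIAM J. Numer. Anal. 8 (1971), 796–808.
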